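\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Nowhere-zero $6$-flows on signed graphs\\ without rigid $4$-edge-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet conjectured that every flow-admissible signed graph admits a nowhere-zero $6$-flow. The best general bound is $8$, and Nurse proved the conjecture for cubic graphs that have no cyclic edge-cut of size at most four. We show that edge-cuts of size one, two and three are by themselves no obstruction: a connected flow-admissible signed graph admits a nowhere-zero $6$-flow unless it has a special kind of $4$-edge-cut, which we call rigid. No further connectivity is assumed, and the number and arrangement of the smaller cuts are arbitrary. The bound $6$ is attained by infinitely many of these graphs.
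\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are permitted. Undefined terms are as in \cite{Diestel}. For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$.

Flows on signed graphs are dual to local tensions of graphs drawn on nonorientable surfaces. Seymour \cite{Seymour} proved that bridgeless ordinary graphs admit nowhere-zero $6$-flows, and the central problem in the signed theory is whether the same bound holds there.

\begin{conjecture}[Bouchet \cite{Bouchet}]\label{conj}
Every flow-admissible signed graph admits a nowhere-zero $6$-flow.
\end{conjecture}

Bouchet obtained the bound $216$. It has been lowered to $11$ by DeVos et al.\ \cite{DLLLZZ}, to $9$ by Han, Li, Luo and Zhou \cite{HLLZ}, and to $8$ by Echeverr\'ia and Henderschedt \cite{EH}, who extended the $3$-edge-connected case due to DeVos, Nurse and \v{S}\'amal \cite{DNS}. The conjectured bound is known under strong connectivity or for restricted structure. Examples are $4$-edge-connected graphs \cite{RZ}, cyclically $5$-edge-connected cubic graphs \cite{Nurse}, triangularly connected graphs \cite{LLLZ} and series-parallel graphs \cite{KR}.

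Small edge-cuts are what separates $8$ from $6$ in these results. Here we deal with all cuts of size at most three, and with the $4$-edge-cuts that they create. Call a vertex set $X$ \emph{solid} if no $Y\subseteq X$ with $d(Y)\le2$ induces an unbalanced subgraph.

\begin{definition}\label{rigid}
A $4$-edge-cut $\delta(D)$ of a connected signed graph $G$ is \emph{rigid} if
\begin{enumerate}
\item[(1)] $G[D]$ is $2$-edge-connected, $G-D$ is connected, and both are unbalanced;
\item[(2)] $D$ is solid;
\item[(3)] no solid set $Y\subseteq V(G)\setminus D$ with $d(Y)=3$ has exactly two edges to $D$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Every connected flow-admissible signed graph without a rigid $4$-edge-cut admits a nowhere-zero $6$-flow. Infinitely many such graphs admit no nowhere-zero $5$-flow.
\end{theorem}

Theorem~\ref{main} contains Nurse's theorem. It also contains the subcubic case of the series-parallel theorem, since a rigid cut in a subcubic graph yields a $K_4$-minor. Condition (1) alone gives the following.

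\begin{corollary}
A flow-admissible signed graph admits a nowhere-zero $6$-flow if no bond of size exactly four separates two unbalanced circuits.
\end{corollary}

We do not settle Conjecture~\ref{conj}: graphs with rigid $4$-edge-cuts remain open.

The proof converts $\Z_6$-flows into integer flows by means of matchings. This idea is due to Nurse \cite{Nurse}. The use of prescribed values on cut edges, and the decomposition along minimal sides of cuts of size at most two, follow \cite{EH}, where the values $6$ and $7$ are available. Our $\Z_6$-flows are built circuit by circuit as in \cite{Seymour,DLLLZZ}. There are two new ingredients. First, each side of a $3$-edge-cut can be made to imitate a single vertex. Second, a side of a $2$-edge-cut accepts any odd value other than $\pm3$ on one cut edge once the other carries $\pm 3$, and this situation can be arranged everywhere outside a spanning tree of the decomposition.

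Section~\ref{notation} fixes notation and lists the results we quote. Section~\ref{lemmas} contains the lemmas on lifting and on $3$-edge-cuts. Sharpness is shown in Section~\ref{sharp}, and the existence of the flow is proved in Section~\ref{proof}.

\section{Notations and Terminology}\label{notation}

In a \emph{signed graph} every edge has a sign $\pm1$, and the sign of an edge set is the product of the signs of its edges. A circuit is \emph{unbalanced} if its sign is $-1$. A graph is \emph{unbalanced} if it has such a circuit, and \emph{balanced} otherwise. We apply these words, and words describing connectivity, to a vertex set $X$ when they hold for $G[X]$. \emph{Switching} at a vertex $v$ changes the signs on $\delta(v)$.

An orientation directs each half-edge towards or away from its end. The two halves of a positive edge do opposite things, and the two halves of a negative edge do the same thing. For a function $f$ on the edges, the \emph{value leaving} along a half-edge of $e$ is $f(e)$ if that half-edge is directed away from its end, and $-f(e)$ otherwise.

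A \emph{flow on $X$} is a function on the edges with an end in $X$ such that the values leaving each vertex of $X$ sum to zero. Its \emph{boundary} is the vector of values leaving $X$ along $\delta(X)$. A flow of $G$ is a flow on $V(G)$. A \emph{$k$-NZF} is an integer flow with absolute values in $\{1,\dots,k-1\}$, and a \emph{$\Z_6$-NZF} is a flow with values in $\Z_6\setminus\{0\}$. A signed graph is \emph{flow-admissible} if it has a $k$-NZF for some $k$.

Let $\phi$ be a $\Z_6$-NZF on $X$. An edge is \emph{odd} or \emph{even} according to its value, and its \emph{$\Z_3$-value} is its value modulo $3$. The \emph{sign of $\phi$ on $X$} is the sign of the set of odd edges of $G[X]$. An integer vector $b$ congruent to the boundary modulo $6$ is a \emph{lift}, and its entries have an even sum. The lift is \emph{proper} if this sum is $0$ modulo $4$ and the sign is $+1$, or if it is $2$ modulo $4$ and the sign is $-1$. The set $X$ is \emph{bad} if it has an improper lift with $\sum|b(e)|\le4$. Properness and badness are invariant under switching and under negating $\phi$. A single loopless vertex is never bad.

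\begin{proposition}\label{basic}
Let $\phi$ be a $\Z_6$-NZF on $X$ with sign $\sigma$.
\begin{enumerate}
\item[(1)] Let $X$ be the disjoint union of $X_1$ and $X_2$, and choose integer representatives of $\phi$ on all edges. The resulting lift for $X$ is improper if and only if exactly one of the lifts for $X_1,X_2$ is improper.
\item[(2)] Let $\delta(X)=\{e_1,e_2,e_3\}$. If all three edges are even, then $X$ is not bad. If $e_1,e_2$ are odd, the $\Z_3$-value $x$ enters along $e_1$, and the $\Z_3$-value $y$ leaves along $e_2$, then $X$ is bad if and only if $y=\sigma x\ne0$.
\item[(3)] If exactly one edge of $\delta(X)$ has a nonzero $\Z_3$-value, then some $\Z_6$-NZF on $X$ has the same boundary and sign $-\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow directly from the definitions. In (3) the edges of $G[X]$ with nonzero $\Z_3$-value contain an unbalanced circuit, since a balanced graph cannot carry a flow with a single source. Add $3$ on this circuit.
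\end{proof}

We use the following known results.

\begin{proposition}[\cite{Bouchet}]\label{admissible}
A connected signed graph is flow-admissible if and only if it cannot be switched to have exactly one negative edge and no bridge has a balanced side.
\end{proposition}

\begin{theorem}[DeVos et al.\ \cite{DLLLZZ}]\label{devos}
\leavevmode
\begin{enumerate}
\item[(1)] Every flow-admissible signed graph has a $\Z_6$-NZF of sign $+1$.
\item[(2)] Let $X$ be a $2$-connected unbalanced set in a cubic signed graph, with $d(X)=3$. Suppose that $G[X]$ is not a circuit, has no balanced $4$-circuit, and that $d(Y)\ge4$ for all $Y\subsetneq X$ with $|Y|\ge2$. Then $X$ has $\Z_6$-NZFs of both signs in which all edges of $\delta(X)$ are even.
\end{enumerate}
\end{theorem}

Part (2) is a special case of their lemma on waterings of shrubberies that contain an unbalanced theta.

\begin{lemma}[Seymour, see \cite{DLLLZZ}]\label{similar}
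Suppose that all edges of $G[X]$ are positive. Let $b,b'$ be $\Z_6$-vectors on $\delta(X)$ that sum to zero on the same subsets of $\delta(X)$. If $b$ is the boundary of a $\Z_6$-NZF on $X$, then so is $b'$.
\end{lemma}

\begin{theorem}[Watkins and Mesner \cite{WM}]\label{wm}
If no circuit of a $2$-connected subcubic graph contains the vertices $y_1,y_2,y_3$, then the vertex set has a partition $X_1,X_2,Y_1,Y_2,Y_3$ with $y_j\in Y_j$ such that exactly one edge joins $X_i$ to $Y_j$ for all $i,j$, and no other edge joins different parts.
\end{theorem}

\begin{theorem}[DeVos and Nurse \cite{DN}]\label{twoedges}
Let $e,f$ be distinct edges of a simple $3$-connected cubic signed graph $G$. If $G-\{e,f\}$ is unbalanced, then there are circuits of both signs containing $e$ and $f$.
\end{theorem}

\section{Lemmas}\label{lemmas}

\subsection{From $\Z_6$-flows to integer flows}

Let $G$ be a connected cubic signed graph. Let $K$ be a connected loopless set with $d(Y)\ge3$ for every nonempty $Y\subsetneq K$, and let $\phi$ be a $\Z_6$-NZF on $K$. Some edges $e\in\delta(K)$ are \emph{fixed}: we are given an integer $b(e)$, congruent to the boundary value, with $|b(e)|\le5$. The other edges of $\delta(K)$ are \emph{free}. Put $\beta=\sum|b(e)|$. An \emph{obstacle} is a bad, $2$-edge-connected, unbalanced set $D\subsetneq K$ that is incident with no free edge.

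\begin{lemma}\label{lift}
In each of the following cases there is a $6$-NZF on $K$ that is congruent to $\phi$ and has the given boundary values on the fixed edges.
\begin{enumerate}
\item[(1)] All edges are fixed, $b$ is proper, and $\beta+2k<12$, where $k$ is the largest number of pairwise disjoint obstacles.
\item[(2)] All edges are fixed, $b$ is proper, $\beta\le8$, and every family of pairwise disjoint obstacles has an ordering $D_1,\dots,D_m$ of the following kind. There are sets $Y_1=\emptyset,Y_2,\dots,Y_m$ such that, for $i\ge2$, we have $Y_{i-1}\cup D_{i-1}\subseteq Y_i\subseteq K\setminus D_i$, $d(D_i)=4$ and $d(Y_i)=3$, and exactly two edges join $Y_i$ to $D_i$.
\item[(3)] At most one edge is fixed, some edge is free, and $G-D$ is disconnected for every obstacle $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a half-edge $h$ at a vertex of $K$, let $a(h)\in\{1,\dots,5\}$ represent the value leaving along $h$. At each vertex these numbers sum to $6$ or $12$. After switching they sum to $6$, and so $a(h)\le4$. We must choose one half-edge at each vertex on which to use $a(h)-6$. In $G[K]$ we must choose exactly one half of each positive edge, and both or neither of the halves of each negative edge.

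Form a graph $H$ from $G[K]$ by subdividing each positive edge, and give each edge of $H$ the weight $a(h)$ of the corresponding half-edge. Keep the half-edges at $K$ of the free edges, with their weights. Delete a fixed edge with half-edge $h$ if $b=a(h)$. If $b=a(h)-6$, let it be an edge of weight $a(h)$ to a new vertex of degree one. It suffices to cover each vertex of $H$ exactly once by edges and free half-edges. The total weight at a vertex is at most $6$. Call the difference its \emph{shortfall}; the shortfalls sum to $\beta$.

For a subgraph $C$ let $\omega(C)$ be $6|V(C)|$ minus twice the weight of $E(C)$. Suppose that $C$ is an induced factor-critical subgraph with no free half-edge, and that $\omega(C)<6$. Then $C$ is not a single vertex, so it is $2$-edge-connected and not bipartite. Put $D=V(C)\cap K$. A positive edge of $G[D]$ whose subdividing vertex is outside $C$ would contribute $6$ to $\omega(C)$. Hence $C$ is the subdivision of $G[D]$, the set $D$ is $2$-edge-connected and unbalanced, and $\omega(C)$ is the sum of the numbers $a(h)$ leaving $D$. This lift is improper because $|V(C)|$ is odd. Thus
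\begin{equation}\label{small}
D=K,\quad\text{or $D$ is an obstacle and $\omega(C)=4$.}
\end{equation}

By \cite[Theorem 2.2.3]{Diestel} there is a set $S$ such that all components of $H-S$ are factor-critical and $S$ can be matched to distinct components. Let $q$ be the number of components.

In cases (1) and (2), summing $a(h)$ over all half-edges at $K$ modulo $4$ shows that $|V(H)|$ is even, as $b$ is proper. If $H$ has no perfect matching, then $q\ge|S|+2$, and in particular no component has $D=K$. Counting the weight at $S$ gives
\[
12\le 6(q-|S|)\le\beta+\Delta,\qquad \Delta=\sum_C\bigl(6-\omega(C)\bigr)-2\,\mathrm{weight}(H[S]).
\]
By \eqref{small} we have $\Delta\le2k$. This proves (1).

For (2), order the obstacles given by \eqref{small}. Let $\Delta_i$ be the part of $\Delta$ contributed by the subdivision of $G[Y_i]$. No component lies partly inside this subdivision, since it could leave only by one edge. The two edges from $D_i$ to $Y_i$ have weight $1$. They are negative because $a\le4$, so they end in $S$. The third edge of $\delta(Y_i)$ has a weight $a\in\{2,4\}$. Counting the weight at the vertices of $S$ in the subdivision gives $\Delta_i\equiv2\pm a\pmod 6$. So $\Delta_i$ is even and different from $2$. Since $\Delta_1=0$ and $\Delta_i\le\Delta_{i-1}+2$, we get $\Delta_i\le0$ for all $i$. Hence $\Delta\le2$, a contradiction.

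For (3), it suffices to verify Hall's condition from the components without free half-edges into $S$. Then a single matching covers both these components and $S$, and each remaining component uses a free half-edge. Let $\mathcal U$ be a minimal family violating the condition and let $S'$ be its neighborhood, so that $|S'|=|\mathcal U|-1$. As $H$ is connected and has a free half-edge, some weight at $S'$ does not lead to $\mathcal U$. If no member of $\mathcal U$ has $\omega<6$, then $6|S'|>6|\mathcal U|-\beta$, which is impossible.

So some member gives an obstacle. Let $o$ be the outer end of the fixed edge, or any vertex outside $K$ if no edge is fixed. Choose a member $C$ giving an obstacle $D$, and a component $Z$ of $G-D$ avoiding $o$, with $Z$ minimal. Let $\mathcal U_Z$ and $S_Z$ be the parts of $\mathcal U$ and $S'$ that lie in $Z$ or on edges incident with $Z$. By the choice of $Z$, the members of $\mathcal U_Z$ have $\omega\ge6$ and no shortfall. Moreover $C$ has an edge to $S_Z$. Thus $|S_Z|>|\mathcal U_Z|$. Now $\mathcal U\setminus(\mathcal U_Z\cup\{C\})$ violates Hall's condition, a contradiction.
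\end{proof}

\subsection{Edge-cuts of size three}

\begin{lemma}\label{four}
Let $x,u_1,u_2,u_3$ be distinct vertices of a $2$-connected subcubic graph. Either some circuit contains $x$ and two of the $u_i$, or some $2$-edge-cut separates two circuits, each containing two of the four vertices.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{wm} to $x,u_1,u_2$. Each $Y_j$ is a string of $2$-edge-connected components, and each of its vertices lies on a path through it. If $u_3\in X_1\cup X_2$, a circuit through $x$ and $u_3$ can be rerouted to contain $u_1$ or $u_2$. So let $u_3\in Y_j$. If a path through $Y_j$ contains both of its special vertices, we get the first outcome. Otherwise they lie in one $2$-edge-connected component of $Y_j$, and $\delta(Y_j)$ gives the second.
\end{proof}

For the rest of this section $G$ is a connected cubic signed graph without rigid $4$-edge-cuts. We also assume that $G$ is \emph{reduced}: every nonempty set $Y$ with $d(Y)\le2$ is unbalanced. So a set is solid exactly when all its nonempty subsets have $d\ge3$.

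A \emph{triad} is a solid set $X$ with $|X|\ge2$ and $d(X)=3$ such that $G-X$ is connected and unbalanced. A triad is $2$-connected. Its outer edges $e_1,e_2,e_3$ have distinct ends $t_1,t_2,t_3$ in $X$, called \emph{terminals}. Two triads $X,Y$ in a common solid set are nested or disjoint. Indeed, otherwise submodularity gives $d(X\cap Y)=d(X\setminus Y)=3$, and $d(X)$ would be even.

The \emph{torso} of $X$ is obtained by contracting $G-X$ to a vertex $r$ and each maximal triad properly contained in $X$ to a vertex. The torso is cubic, and each cut with at least two vertices on both sides has at least four edges. Furthermore:

\medskip\noindent
{\bf Fact A.} {\em If $Z$ is a set of vertices of the torso, $r\notin Z$, $d(Z)=4$, and both sides have at least three vertices, then the preimage of $Z$ in $G$ is balanced.}
\medskip

Indeed, both sides are $2$-connected in the torso. So in $G$ no bridge of the outer side separates two of the four edges from the other two, and an unbalanced preimage would give a rigid cut.

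\begin{lemma}\label{derived}
Let $D$ be a solid, bad, $2$-edge-connected, unbalanced set such that $G-D$ is connected and unbalanced. Then either $D$ is a triad, or $d(D)=4$ and some solid set $Y$ outside $D$ with $d(Y)=3$ has exactly two edges to $D$. If the flow is defined on $D\cup Y$ for such a set $Y$, then $Y$ or $D\cup Y$ is bad.
\end{lemma}

\begin{proof}
We have $d(D)\in\{3,4\}$, and $\delta(D)$ is not rigid. If $d(D)=4$, its four edges have values $\pm1$, and so the third edge of $\delta(Y)$ has value $\pm2$. Apply Proposition~\ref{basic}(1).
\end{proof}

A $\Z_6$-NZF on a triad $X$ is \emph{clean} if no triad properly contained in $X$ is bad. If $e_1,e_2$ are odd, its \emph{state} $(x,y,z)$ records the $\Z_3$-values entering along $e_1$, leaving along $e_2$ and leaving along $e_3$. Here $z\neq0$. We use the following terms.
\begin{itemize}
\item The pair $\{e_1,e_2\}$ has a \emph{passage of sign $\sigma$} if, for some $c=\pm1$, every state with $y=\sigma x+cz$ belongs to a clean flow of sign $\sigma$. By Proposition~\ref{basic}(2), $X$ is not bad in these states.
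\item The pair is \emph{full} if all states belong to clean flows of one fixed sign. A full pair has a passage. Also, for each $x$ at least two values of $y$ leave $X$ not bad, and vice versa.
\item $X$ is a \emph{sink} if every nowhere-zero even boundary belongs to a clean flow of one fixed sign. A sink is unbalanced.
\item $X$ is \emph{strong} if it is a sink and each of its three pairs is full or has passages of both signs.
\end{itemize}

We will contract pairwise disjoint strong triads. The vertices of the resulting graph are called \emph{nodes}, and the contracted ones \emph{strong nodes}. A flow on a set of nodes means a $\Z_6$-NZF on its preimage for which no triad inside a node, including the node itself, is bad. A set of nodes is a \emph{sink} if such flows, of one fixed sign, realize all nowhere-zero even boundaries.

Every node, including an ordinary vertex, has a flow with even boundary and a passage for each pair. Let $P$ be a path of nodes with a further edge at each end. Make these edges odd, use a passage at each node, and give the third edges nonzero even values $z_i$. Then every entering $\Z_3$-value $x$ can be realized, and the leaving value is
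\[
y=\sigma x+\gamma,\qquad \gamma=\sum\pm z_i .
\]
Here $\sigma$ is the sign of the resulting flow on $V(P)$. We call $\gamma$ the \emph{gain} of $P$. One third edge whose value we may choose lets us make the gain nonzero, and two such edges let us prescribe it. Consequently:

\medskip\noindent
{\bf Fact B.} {\em A circuit of nodes is a sink if it contains a strong node, or if it contains none and is unbalanced. A sink remains a sink if we add to it a node or a circuit that has two edges to it.}
\medskip

For a strong node on the circuit, use a passage that makes $\sigma=-1$, or use fullness with $y=0$.

Let $W$ be a connected set of nodes and let $O\subseteq\delta(W)$ have even size. An \emph{$O$-system} is a family of disjoint paths in $W$ joining the edges of $O$ in pairs. One exists inside any spanning tree. A bridge of $W$ is \emph{idle} if each of its sides is incident with an even number of edges of $O$.

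Suppose that $W$ has no idle bridge, and contract each path of an $O$-system. The result is $2$-edge-connected, and only contracted paths can be cut vertices. A circuit through at least one contracted path lifts to a circuit of $W$ that meets each path in at most one segment. The symmetric difference with this circuit is again an $O$-system. We call this operation an \emph{exchange}.

\begin{lemma}\label{water}
Let $W$ be a connected set of nodes with $d(W)\ge2$, all of whose nonempty proper subsets have $d\ge3$. Let $O\subsetneq\delta(W)$ have even size. Then $W$ has a flow whose odd edges between nodes form an $O$-system together with some circuits, and in which every path of the system has nonzero gain.
\end{lemma}

\begin{proof}
We use induction on $|W|$, the case of one node being clear. If there is an idle bridge, apply induction to both sides, and negate one of the two flows if they disagree on the bridge. So suppose that there is none.

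If $O=\emptyset$, take a circuit through the ends of two edges of $\delta(W)$. Apply induction to the components of the rest, and give the remaining edges off the circuit nonzero even values. Choose the values of the two edges so that the gain around the circuit is zero.

If $O\ne\emptyset$, let $v$ be the end of an edge $e\in\delta(W)\setminus O$. After an exchange, if necessary, $v$ lies on a path $P$ of an $O$-system. Each component of $W-V(P)$ is incident with an even number of edges of $O$ and has an edge to $P$, so induction applies to it. Finally choose the value of $e$ so that $P$ has nonzero gain.
\end{proof}

To \emph{fill} a set of nodes is to apply Lemma~\ref{water}, with $O=\emptyset$, to each of its components. The flows on the components may be negated independently, so we may prescribe one boundary value on each.

Call a triad $X$ \emph{reducible} if it contains no smaller triad and $X-t$ is balanced for some terminal $t$.

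\begin{lemma}\label{reducible}
If $X$ is reducible, there are signs $s_1,s_2,s_3$ such that every integer vector $b$ with $0<|b_i|\le5$ and $\sum s_ib_i=0$ is the boundary of a $6$-NZF on $X$.
\end{lemma}

\begin{proof}
It suffices to find a $\Z_6$-NZF with boundary $b$ for which all lifts satisfying $\sum s_ib_i=0$ are proper. For then $X$ is not bad. By Fact A an obstacle would have the form $X-t_i$, and this is excluded by Lemma~\ref{derived}. So Lemma~\ref{lift}(1) applies with $\beta\le10$.

If $X$ is balanced, make its edges positive, take $s_i=1$, and use Seymour's theorem and Lemma~\ref{similar}. Otherwise let $W=X-t_3$ be all positive, let $t_3p$ be positive and let $t_3q$ be negative. Write $b_p,b_q$ for the values leaving $W$ towards $t_3$. Consider the two prescriptions
\[
(b_p,b_q)=(-b_1,-b_2),\qquad (b_p,b_q)=(-b_2,-b_1).
\]
They give $b_3=b_2-b_1$ and $b_3=b_1-b_2$, respectively. In both cases $\sum b_i=-2b_q$, so the lifts are proper. It remains to show that $W$ realizes one of the prescriptions for all distinct nonzero $b_1,b_2\in\Z_6$. This is immediate if $W$ is an edge. Otherwise $W$ is $2$-connected.

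Take disjoint paths from $\{t_1,t_2\}$ to $\{p,q\}$, say from $t_1$ to $p$ and from $t_2$ to $q$. Make them odd and fill the rest of $W$. Their gains sum to zero. If the gains vanish, we can realize $(b_1,b_2,b_p,b_q)=(1,-1,-1,1)$. If not, we can realize $\pm(1,-1,1,-1)$. Choose the prescription that has been realized. By Lemma~\ref{similar} it can be realized whenever $b_1=-b_2$.

The prescription pairs each of $t_1,t_2$ with one of $p,q$. Take a path from $t_1$ through $t_2$ to the partner of $t_1$. Make it odd, fill the rest, and let $b_2$ be opposite to the even value at the partner of $t_2$. This realizes the prescription with $b_1$ odd and $b_2$ even. By Lemma~\ref{similar} it can be realized whenever $b_1\ne\pm b_2$.
\end{proof}

\begin{lemma}\label{strong}
A triad $X$ that contains no reducible triad is strong.
\end{lemma}

\begin{proof}
By induction all smaller triads in $X$ are strong. We work in the torso $H$, and write $X=H-r$. The terminals $t_i$ are now nodes.

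We first find a circuit through two terminals that is a sink. If there is a strong node, Lemma~\ref{four} gives a circuit through it and two terminals. (This is clear if the node is a terminal, and the second outcome of the lemma would give a nontrivial $3$-edge-cut of $H$.) Otherwise $X-t$ is unbalanced for each terminal $t$, and suppressing the terminals of $X$ gives a simple $3$-connected cubic graph. If $X-t_1-t_2$ or $X-t_1-t_3$ is unbalanced, use Theorem~\ref{twoedges}. If neither is, every unbalanced circuit of $X-t_1$ contains $t_2$ and $t_3$. Filling the rest now shows that $X$ is a sink.

Consider the pair $\{e_1,e_2\}$. A \emph{route} is a path from $t_1$ to $t_2$ in $X$. Whenever we use a route we fill the unused nodes, prescribing $z$ if $t_3$ is among them.

\medskip\noindent
{\bf Case 1.} {\em Some route through $t_3$ avoids a strong node or an unbalanced circuit.}

Let $A_0$ be this node or circuit. Choose a maximal sink $A\supseteq A_0$ that is avoided by some route, and let $R$ be the set of nodes on such routes. By Fact B, every $2$-edge-connected component of $X-A$ outside $R$ has at most one edge to $A$. Hence $X-A-R$ is empty, or it contains $t_3$ and has exactly one edge to $R$.

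We claim that at least three edges join $A$ to $R$. This is clear if $t_3\in R$. If $t_3\in A$, then $|A|\ge2$ and $d(A)\ge4$. Otherwise put $Z=X\setminus R$. If $|Z|=2$, then $A_0$ is a single neighbor of $t_3$, contrary to the assumption of Case 1. So Fact A gives $d(Z)\ge5$, and the claim follows.

These edges end at distinct nodes of $R$. Apply Lemma~\ref{four} to $r$ and three such nodes, in the graph formed by $R$, $r$, $e_1$ and $e_2$. The second outcome contradicts the maximality of $A$. So some route in $R$ has two edges to the sink $A$, and its gain can be prescribed. Thus the pair is full.

\medskip\noindent
{\bf Case 2.} {\em Every route through $t_3$ contains all strong nodes and leaves a balanced graph.}

The filling for such a route has sign $+1$, and the gain is $\pm z+\gamma_0$. Negating all even values other than $z$ changes $\gamma_0$ into $-\gamma_0$, so the gain can be made nonzero. Thus the route gives a passage of sign $\sigma$. If there is no strong node, both signs occur, by Theorem~\ref{twoedges} applied to $H-e_3$ with $r$ and $t_3$ suppressed. Both signs also occur if the route uses a pair of a strong node that has passages of both signs.

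So we may assume that there is a strong node and that routes through $t_3$ use only full pairs. Two subsets of $\Z_3$ of size two intersect. Therefore $\{e_1,e_2\}$ is full if there are two strong nodes. For the same reason it is full if some route uses a full pair at a node and also contains the third neighbor of that node. Let $w$ be the only strong node.

Suppose that $w\ne t_3$. Take a route through $t_3$ and let $wv$ be the edge at $w$ that it avoids. We may assume that no route in $X-wv$ contains both $w$ and $v$. The edges $e_3,wv$ are not adjacent, so $H-\{e_3,wv\}$ is $2$-connected. Apply Theorem~\ref{wm} to $r,w,v$. The parts containing $r$ and $v$ do not contain $t_3$, and each part that does not contain $t_3$ is a single node. If $t_3\in X_1\cup X_2$, then $H$ has a triangle, which is impossible. So $t_3$ lies in the part of $w$, and by Fact A this part is $\{w,t_3\}$. Up to symmetry, $X$ consists of the path $t_1wt_3t_2$ and the node $v$, which is adjacent to $t_1,w,t_2$. The route $t_1vwt_3t_2$ contains the third neighbor of $w$, and we are done.

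Suppose that $w=t_3$, and let $u,v$ be its neighbors in $X$. If a route in $X-w$ contains $u$ and $v$, it has two edges to the sink $w$, and the pair is full. Otherwise Theorem~\ref{wm}, applied to $r,u,v$ in $H-w$, shows that $X-w$ is the circuit $t_1ut_2v$. On the route $t_1uwvt_2$, the two chords let us make the value entering $w$ zero. The value leaving $w$ is then arbitrary, so the pair is full.
\end{proof}

\begin{lemma}\label{signs}
Let $X$ be a minimal triad that is not reducible, and let $\sigma=\pm1$.
\begin{enumerate}
\item[(1)] $X$ has a $\Z_6$-NZF of sign $\sigma$ with even boundary.
\item[(2)] For each pair there are $s=\pm1$ and $c\in\Z_3$ such that every state with $y=sx+cz$ belongs to a $\Z_6$-NZF of sign $\sigma$.
\item[(3)] A solid set of nodes having $X$ as a node can be filled with sign $\sigma$, if $X$ is allowed to be bad.
\end{enumerate}
\end{lemma}

\begin{proof}
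(1) The torso is neither $K_4$ nor $K_{3,3}$, since $X$ is not reducible. If $X$ has a balanced $4$-circuit, make it positive and replace it by an all-positive Petersen graph minus two adjacent vertices. The four attachment vertices of this graph are pairwise nonadjacent. Separating one of them from the others takes at least two edges, and separating two from two takes at least three. Hence the torso acquires no nontrivial cut of size at most three and no new $4$-circuit. Repeat this, and apply Theorem~\ref{devos}(2). The flow pulls back with the same sign, because a positive $4$-circuit has six flows with a given zero-sum boundary, and at most four of them vanish somewhere.

(2) By Lemma~\ref{strong} we may assume that the pair is full. By Proposition~\ref{basic}(3), the state $(0,0,z)$ then occurs with both signs. Shift the $\Z_3$-values along the path of odd edges from $e_1$ to $e_2$.

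(3) In the proof of Lemma~\ref{water}, choose the two boundary edges of each circuit at nodes other than $X$. This is possible because there are at least three. Then use (1) or (2) at $X$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharp}

We recall a known family; see \cite{SS,KR}. For odd $t\ge3$, arrange $t$ unbalanced digons in a ring, and join consecutive digons by single edges so as to obtain a cubic signed graph $N_t$.

\begin{proposition}
$N_t$ is flow-admissible, and has neither a rigid $4$-edge-cut nor a $5$-NZF.
\end{proposition}

\begin{proof}
Admissibility follows from Proposition~\ref{admissible}. A solid set contains no digon and hence induces a forest, so no cut is rigid. If a digon carries the values $p,q\ne0$, the two edges next to it carry $\pm(p+q)$ and $\pm(p-q)$. These have the same parity and different absolute values. In a $5$-NZF the absolute values of the $t$ single edges would therefore alternate between $1$ and $3$, or between $2$ and $4$. This is impossible for odd $t$.
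\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose that some connected flow-admissible signed graph $G$ has no rigid $4$-edge-cut and no $6$-NZF. By Seymour's theorem $G$ is unbalanced.

\medskip\noindent
{\bf (I)} {\em There is a subcubic counterexample. One with the fewest vertices is cubic and reduced.}

\medskip\noindent
{\bf Proof of (I).} Replace each vertex of degree $k\ge4$ by an all-positive cyclically $5$-edge-connected cubic graph in which $k$ pairwise distant edges have been subdivided. Attach the $k$ half-edges to the subdividing vertices. The new graph is flow-admissible by Proposition~\ref{admissible}, and a $6$-NZF of it would give one of $G$.

Every cut of size at most four in a replacement graph has two edges with a common end, whereas a rigid cut of a subcubic graph is a matching. So a rigid cut of the new graph splits no replacement graph. A cut of size two in a replacement graph merely cuts off one subdividing vertex, so the preimage of a solid set is solid. Hence a rigid cut of the new graph would be rigid in $G$.

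Now let $G$ be a subcubic counterexample with the fewest vertices. No balanced set has $d=1$. Replace a minimal balanced set with $d=2$ by an edge having the sign of a path through it. This preserves flow-admissibility. It creates no rigid cut, since the unbalanced sets with $d\le2$, and the bridges separating two edges of a $4$-edge-cut from the other two, correspond in the two graphs. Applied to single vertices, this shows that $G$ is cubic. For a larger set, the value of the new edge extends over the set by Seymour's theorem and Lemmas~\ref{similar} and~\ref{lift}(1). So $G$ is reduced. \hfill$\Box$

\medskip
From now on $G$ is this counterexample. To \emph{shrink} a reducible triad is to replace it by one vertex, multiplying the sign of $e_i$ by the sign $s_i$ of Lemma~\ref{reducible}.

\medskip\noindent
{\bf (II)} {\em Shrinking a reducible triad $X$ never gives a reduced graph with two disjoint unbalanced circuits.}

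\medskip\noindent
{\bf Proof of (II).} Such a graph $G'$ is flow-admissible. If a set $U$ meets $X$, then $d(U\cup X)\le d(U)$ by submodularity. So a set of $G'$ is solid if and only if its preimage is. Preimages of unbalanced sets are unbalanced, and $X$ is $2$-connected. Hence a rigid cut of $G'$ would be rigid in $G$. By minimality $G'$ has a $6$-NZF, and Lemma~\ref{reducible} extends it to $G$. \hfill$\Box$

\medskip\noindent
{\bf (III)} {\em $G$ is not $3$-edge-connected.}

\medskip\noindent
{\bf Proof of (III).} Suppose that it is. By Lemma~\ref{lift}(1), every $\Z_6$-NZF of $G$ with sign $+1$ has six pairwise disjoint obstacles. Theorem~\ref{devos}(1) provides such a flow, and then Lemma~\ref{derived} shows that $G$ has a triad.

Let $X$ be any minimal triad. By Fact A at most one of the six obstacles lies in $X$. At most one more meets $X$, since it must contain two edges of $\delta(X)$. So (II) shows that $X$ is not reducible. Hence all triads are strong, and $V(G)\setminus X$ is one of them.

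By Lemma~\ref{signs}(1), and since $V(G)\setminus X$ is a sink, $G$ has a $\Z_6$-NZF of sign $+1$ that is even on $\delta(X)$ and clean on both sides. For this flow a set is bad if and only if its complement is. No $3$-edge-cut crosses $\delta(X)$, so no set with $d=3$ is bad. By Lemma~\ref{derived} the flow does not have two disjoint obstacles, a contradiction. \hfill$\Box$

\medskip
A \emph{piece} is a minimal nonempty set $X$ with $d(X)\le2$. Pieces are unbalanced. They are pairwise disjoint, by the inequality
\begin{equation}\label{posi}
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\end{equation}
By (III) there are at least two of them. A piece with $d=1$ is a vertex with a negative loop; it accepts each of the values $\pm2,\pm4$ on its outer edge. A piece with $d=2$ is called a \emph{link}. It is $2$-edge-connected, and its outer edges $e_1,e_2$ have distinct ends $t_1,t_2$ in it.

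A \emph{region} is a component of the graph obtained by deleting all pieces. Regions are solid. By (II) they contain no reducible triad, so all their triads are strong.

\medskip\noindent
{\bf (IV)} {\em Let $K$ be a region, or let $K=X-t_2$ for a link $X$. Given a $\Z_6$-NZF on $K$, let $D\subseteq K$ be bad, $2$-edge-connected and unbalanced, with $G-D$ connected. Then either $D$ is a triad, or $d(D)=4$ and some vertex or triad $Y\subseteq K\setminus D$ has exactly two edges to $D$. In the second case $D\cup Y$ is a triad, and $Y$ or $D\cup Y$ is a bad triad.}

\medskip\noindent
{\bf Proof of (IV).} By Lemma~\ref{derived} we need only place its set $Y$ in $K$. The set $Y$ is connected. By \eqref{posi} it is contained in any piece that it meets. It cannot be a proper subset of a link that is incident with both outer edges, for the rest of the link would have $d=1$. This settles the case of a region.

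For a link it shows that $Y\subseteq X$. If $t_2\in Y$, then $e_2$ is the third edge of $\delta(Y)$. In that case the set $X\setminus(D\cup Y)$ has $d=3$ and has two edges to $D$, and we use it instead. \hfill$\Box$

\medskip\noindent
{\bf (V)} {\em Let $X$ be a link, with its outer edges in either order.
\begin{enumerate}
\item[(a)] Every value in $\{\pm2,\pm4\}$ on $e_1$ extends to a $6$-NZF on $X$. The value on $e_2$ is then even.
\item[(b)] If $G-X$ is connected, every value in $\{\pm1,\pm5\}$ on $e_1$ extends to a $6$-NZF on $X$ with a value in $\{\pm1,\pm5\}$ on $e_2$.
\item[(c)] If $G-X$ is connected, every pair in $\{\pm1,\pm5\}\times\{\pm3\}$ is the boundary of a $6$-NZF on $X$.
\end{enumerate}}

\noindent
{\bf Proof of (V).} In this proof all triads are subsets of $X-t_2$. Suppose that one of them is reducible. By (II), shrinking it makes $X$ balanced. Then (a) and (b) follow from Lemma~\ref{reducible} and the extension used in (I). Moreover it is the only minimal triad: another would be balanced, and shrinking that one would leave $X$ unbalanced.

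So for (a) and (b) we may assume that all triads are strong. Contract the maximal ones. For (a), fill $X$. For (b), note that $X-t_2$ is a single node; take the route of two nodes and choose the entering value so that both end values are nonzero. In both cases, negate the flow if necessary, fix $e_1$, leave $e_2$ free, and apply (IV) and Lemma~\ref{lift}(3).

For (c) we construct, for each sign, a $\Z_6$-NZF on $X$ with boundary $(\pm1,3)$ whose bad triads are pairwise nested.

\medskip\noindent
{\bf Case V.1.} {\em There is at most one minimal triad.}

Here all triads are nested, and we contract none of them. Choose a $t_1t_2$-path $P$ and a path $A$ that meets $P$ exactly in its ends $p,q$ and forms an unbalanced circuit with $P$. Make $A$ as short as possible. We claim that $A$ is an edge.

If not, the component of $X-V(P)$ containing the interior of $A$ has $d\ge3$. So a path $B$, internally disjoint from $P\cup A$, joins an inner vertex $u$ of $A$ to a vertex $s\neq p,q$ of $P$. Suppose that $s$ lies between $p$ and $q$. Reroute $P$ through $B$ and one of the two parts into which $u$ divides $A$. For one of the two choices, the other part forms an unbalanced circuit with the new path. Suppose instead that $s$ lies beyond $q$, say. Reroute $P$ from $q$ along $A$ to $u$ and then along $B$. The part of $A$ from $p$ to $u$ forms the original circuit with the new path. Both cases contradict the choice of $A$.

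Fill $X-V(P)$. The value of the chord $A$ affects the gain of $P$, so the gain can be made nonzero. Choose the leaving $\Z_3$-value to be zero. Proposition~\ref{basic}(3) gives the other sign.

\medskip\noindent
{\bf Case V.2.} {\em There are at least two minimal triads.}

Then all triads are strong. Let $w'$ be a minimal triad inside the smallest triad containing $t_1$. Contract $w'$ and the maximal triads not containing $w'$, and let $w$ be one of the latter. Then $w$ contains neither $t_1$ nor $t_2$.

Let $R$ be the set of nodes on $t_1t_2$-paths in $X-w$. Since $X$ is $2$-connected, at least two nodes of $R$ have a neighbor in $X\setminus R$. Choose such a node $v\ne w'$, and a $t_1t_2$-path $P$ in $R$ through $v$. Fill $X-w-V(P)$. By Lemma~\ref{signs}(2) if $w'$ is on $P$, and by Lemma~\ref{signs}(3) otherwise, we can obtain either total sign.

The third edge at $v$ leads either to $w$ or to a filled component having no other edge to $P$. So its value can be chosen to make the gain nonzero. Choose the leaving $\Z_3$-value to be zero, and extend the flow over the sink $w$. Every bad triad contains $w'$, so the bad triads are nested.

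\medskip
In either case, one of the two flows or its negative has the required pair as a proper lift, and $\beta\le8$. An obstacle $D$ avoids $t_2$, since $e_2$ has value $3$. Also $G-D$ is connected: a component inside $X$ would use three edges of $\delta(D)$, and no edge at $X$ is a bridge.

Let $Y(D)$ be the set given by (IV), with $Y(D)=\emptyset$ if $D$ is a triad. The triads $D\cup Y(D)$ all contain the smallest bad triad, so they are nested. Let $D,D'$ be disjoint obstacles with $D\cup Y(D)\subseteq D'\cup Y(D')$. Then $D\subseteq Y(D')$. If $Y(D)\not\subseteq Y(D')$, then $Y(D)\subseteq D'$, and at most one edge joins it to the rest of $D'$, which is impossible. Hence Lemma~\ref{lift}(2) applies. \hfill$\Box$

\medskip\noindent
{\bf The final step.} Regard each edge joining two pieces as a \emph{trivial region}. Let $M$ be the connected graph whose vertices are the regions and whose edges are the links. Choose a rooted spanning tree $T$ of $M$, and an even subgraph of $M$ containing all edges outside $T$. The links of this subgraph are called \emph{odd}. Each lies on a circuit of $M$, so (V)(b) and (V)(c) apply to it.

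For a nontrivial region $K$, let $O_K$ be the set of edges from $K$ to odd links; it has even size. Contract the maximal triads of $K$. We choose a flow on $K$ whose odd boundary edges are those of $O_K$.
\begin{itemize}
\item If $O_K\ne\delta(K)$, apply Lemma~\ref{water}. If $O_K=\delta(K)$ and $K$ has an idle bridge, apply it to both sides and glue. In both cases all paths have nonzero gain.
\item Otherwise select one path $P$ of an $O_K$-system, and apply Lemma~\ref{water} to the components of $K-V(P)$. Only $P$ can have gain zero. If $M$ has at least two vertices, select a path that ends at a link of $T$. If $M$ has one vertex, there are at least two links. After an exchange we can then select a path that joins two different links.
\end{itemize}
A trivial region between odd links is a path of gain zero, and it ends at a link of $T$. Every other trivial region receives a nonzero even value.

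The paths and the odd links form closed chains. By construction, each chain contains a path of nonzero gain or a link of $T$. We may still choose the entering $\Z_3$-value of every path. Call an odd link \emph{loose} if exactly one of its outer edges has $\Z_3$-value zero.

Suppose that a chain has a path $P$ of nonzero gain. Declare the value leaving $P$ to be nonzero and go around the chain, choosing each entering value so that the link just passed is loose. On returning, we need the value entering $P$ to be zero, or we need it to be nonzero. Both are compatible with a nonzero leaving value, because the gain is nonzero. So all links of the chain are loose.

Suppose that all gains in a chain are zero. Start just after a link of $T$, and give the paths nonzero and zero values alternately. All other links are loose. That link is loose too, or both of its outer edges have nonzero $\Z_3$-values.

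Now lift the regions in order of their distance from the root of $T$. When we reach a region $K$ other than the root, the link $X$ joining $K$ to its parent already has an integer value on the parent's side. By (V) this value extends over $X$ so that the value on the side of $K$ is congruent, up to sign, to the one chosen above. Negate the flow on $K$ if necessary; loose links remain loose. Fix this one edge of $\delta(K)$. At the root, fix no edge.

A trivial region needs only an integer representative of its value. A nontrivial region has a free edge, since $d(K)\ge3$, and it has no bad triad. By (IV), $G-D$ is disconnected for each of its obstacles $D$. So Lemma~\ref{lift}(3) gives a $6$-NZF on $K$.

It remains to treat the pieces that are not edges of $T$. Each such link is loose, so (V)(c) extends the values on its outer edges over it. Each other such piece is a vertex with a negative loop, whose outer edge has value $\pm2$ or $\pm4$. Thus $G$ has a $6$-NZF, a contradiction. \hfill$\Box$

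\end{document}
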